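\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Instability at the critical frequency]{A short proof of the instability
of solitary waves for the generalized derivative nonlinear Schr\"odinger
equation at the critical frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized derivative nonlinear Schr\"odinger equation
$$iu_t+u_{xx}+i|u|^{2\sigma}u_x=0,\qquad 1<\sigma<2,$$
has solitary waves $e^{i\omega t}\phi_{\omega,c}(x-ct)$, whose stability changes
across a curve $c=2z_0\sqrt\omega$. Guo, Ning and Wu, and independently Miao,
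Tang and Xu, proved that the waves on this curve are unstable. We give a short
proof of their theorem. It needs no modulation of the frequency, no localized
virial identity and no spectral theory, and the only theorem it quotes is local
well-posedness in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the generalized derivative nonlinear
Schr\"odinger equation
\begin{equation}\label{gDNLS}
iu_t+u_{xx}+i|u|^{2\sigma}u_x=0,\qquad (t,x)\in\R\times\R .
\end{equation}
For $\sigma=1$ it is gauge equivalent to the derivative nonlinear
Schr\"odinger equation of plasma physics. For $\sigma\ge1$, Hayashi and Ozawa
\cite{HO} solved the Cauchy problem locally in $H^1(\R)$, and Fukaya, Hayashi
and Inui \cite{FHI} gave a condition for global existence.

When $c^2<4\omega$, equation \eqref{gDNLS} has the solitary wave
$e^{i\omega t}\phi_{\omega,c}(x-ct)$, where $\phi_{\omega,c}=\varphi e^{i\Theta}$ and
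\begin{equation}\label{profile}
\varphi^{2\sigma}=\frac{(\sigma+1)(4\omega-c^2)}
{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c},\qquad
\Theta=\frac c2x-\frac1{2\sigma+2}\int_0^x\varphi^{2\sigma}\,dy .
\end{equation}
The last integral is often taken from $-\infty$. This only multiplies
$\phi_{\omega,c}$ by a constant phase.

For $\sigma=1$ these waves are stable, by Guo and Wu \cite{GW} for $c<0$ and by
Colin and Ohta \cite{CO} in general. Liu, Simpson and Sulem \cite{LSS} applied
the theory of Grillakis, Shatah and Strauss \cite{GSS1,GSS2} to other powers.
For $1<\sigma<2$ they found that stability is decided by the sign, at
$z=c/(2\sqrt\omega)$, of
\begin{align*}
F_\sigma(z)={}&(\sigma-1)^2\Big[\int_0^\infty(\cosh y-z)^{-\frac1\sigma}dy\Big]^2\\
&-\Big[\int_0^\infty(\cosh y-z)^{-\frac1\sigma-1}(z\cosh y-1)\,dy\Big]^2 .
\end{align*}
Their numerical computation shows that $F_\sigma$ has one zero $z_0\in(-1,1)$,
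with stability for $c<2z_0\sqrt\omega$ and instability for $c>2z_0\sqrt\omega$.

At $c=2z_0\sqrt\omega$ the criterion of \cite{GSS2} is degenerate. Comech and
Pelinovsky \cite{CP}, Ohta \cite{Oh} and Maeda \cite{Ma} studied such
degeneracies for one-parameter families. Fukaya \cite{Fu} extended Ohta's method
to \eqref{gDNLS} and obtained instability in part of the range
($3/2\le\sigma<2$ in the arXiv version). The whole range $1<\sigma<2$ was settled
by Guo, Ning and Wu \cite{GNW} and by Miao, Tang and Xu \cite{MTX}. Our purpose
is to give a simpler proof of their result.

To state it, put
$$
U_\varepsilon(\phi_{\omega,c})=\Big\{u\in H^1(\R):\
\inf_{(\theta,y)\in\R^2}\|u-e^{i\theta}\phi_{\omega,c}(\cdot-y)\|_{H^1}<\varepsilon\Big\}.
$$

\begin{defn}
The wave $e^{i\omega t}\phi_{\omega,c}(x-ct)$ is \emph{stable} if, given
$\varepsilon>0$, one can find $\delta>0$ such that every solution starting in
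$U_\delta(\phi_{\omega,c})$ exists and lies in $U_\varepsilon(\phi_{\omega,c})$ for
all positive times. It is \emph{unstable} if it is not stable.
\end{defn}

\begin{thm}\label{main}
Let $1<\sigma<2$ and $\omega>0$, let $z_0\in(-1,1)$ be a zero of $F_\sigma$, and
let $c=2z_0\sqrt\omega$. Then $e^{i\omega t}\phi_{\omega,c}(x-ct)$ is unstable.

More precisely, there are $\varepsilon_0,C>0$ with the following property. If
$\delta>0$ and the solution with $u(0)=(1+\delta)\phi_{\omega,c}$ exists and stays
in $U_{\varepsilon_0}(\phi_{\omega,c})$ on $[0,T]$, then $T\le C/\delta$.
\end{thm}

The arguments in \cite{Fu,GNW,MTX} introduce at least one modulation parameter
besides phase and position, and expand a virial or Lyapunov functional in that
parameter and a remainder. They also rest on the spectral analysis in
\cite{LSS} and on a long computation in \cite{Fu} of third derivatives of the
action with respect to $(\omega,c)$.

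We modulate only phase and position, and use the classical Lyapunov functional
of \cite{GSS1}, as in \cite{Oh,Fu}. Its time derivative is a function $K$ of the
modulated solution. Three observations give the sign of $K$.
\begin{enumerate}
\item $K$ vanishes at every nearby solitary wave. Hence the one second
derivative of $K$ that matters can be read off from the mass and momentum of
the solitary waves, and $K$ never has to be expanded explicitly.
\item In the variables $\sqrt\omega\pm c/2$, the required derivatives of mass and
momentum follow from Euler's identity for homogeneous functions.
\item For the data $(1+\delta)\phi_{\omega,c}$, we only need to know where the
constrained second variation of the action fails to be positive. A sum of
squares shows that this happens on a single line.
\end{enumerate}

Several ingredients are borrowed. The closest antecedent of our key estimate,
Proposition \ref{key}, is Ohta's inequality \cite[Lemma 5]{Oh}, which holds on a
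level set of the charge and is proved by decomposition and coercivity. The idea
of moving the conserved quantities at first order is taken from \cite{GNW}. The
completion of the square in Section 3 goes back to \cite{GW,LSS}. The weak limit
argument in Section 4 is of the kind commonly used to prove coercivity, as in
\cite[Lemma 7]{Oh}.

Section 2 introduces the functionals and the degenerate direction. Section 3
treats the modulation and the second variation, and Section 4 contains the proof
of Theorem \ref{main}. The computation in (2) is carried out in the Appendix.

\begin{remark}
The restriction on $\sigma$ in \cite{Fu} came from requiring the energy to be of
class $C^3$, which was thought to fail for $\sigma<3/2$. In \cite{MTX} this
regularity is recovered at the solitary wave. In fact it holds on all of
$H^1(\R)$ for every $\sigma>1$, as we note in Section 2.3.
\end{remark}

\section{Preliminaries}

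\subsection{Notations}
All function spaces are regarded as real vector spaces. We write
$\langle u,v\rangle=\re\int_\R u\bar v\,dx$, also for the pairing of $H^{-1}$ with
$H^1$. Except in the Appendix, $\sigma$, $\omega$ and $c$ are fixed as in Theorem
\ref{main}, and $\phi=\phi_{\omega,c}$.

\subsection{Conservation laws}
The energy, mass and momentum are
\begin{gather*}
E(u)=\frac12\|u_x\|_{L^2}^2-\frac1{2\sigma+2}\langle i|u|^{2\sigma}u_x,u\rangle,\\
M(u)=\frac12\|u\|_{L^2}^2,\qquad P(u)=\frac12\langle iu_x,u\rangle .
\end{gather*}
We use the following result of \cite{HO}. For $\sigma\ge1$ and $u_0\in H^1$,
equation \eqref{gDNLS} has a unique maximal solution with $u(0)=u_0$ in
$C([0,T_{\max});H^1)\cap L^4_{\rm loc}([0,T_{\max});W^{1,\infty})$, and this
solution conserves $E$ and $M$.

By the equation, $u$ is $C^1$ with values in $H^{-1}$. It also conserves $P$.
Indeed, if $J_n=(1-\partial_x^2/n)^{-1}$, then
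$\frac d{dt}P(J_nu)=-\langle iJ_nu_x,J_n(|u|^{2\sigma}u_x)\rangle$, which tends to
$0$ boundedly on compact time intervals.

\subsection{Some functionals}
We have
$$
E'(u)=-u_{xx}-i|u|^{2\sigma}u_x,\qquad M'(u)=u,\qquad P'(u)=iu_x,
$$
so \eqref{gDNLS} reads $iu_t=E'(u)$. Since $\sigma>1$, the function
$z\mapsto|z|^{2\sigma}$ is $C^2$ on $\mathbb C=\R^2$. Since $H^1\subset L^\infty$,
the map $u\mapsto|u|^{2\sigma}$ is then $C^2$ from $H^1$ to $L^\infty$. Therefore
\begin{equation}\label{C2}
E'\in C^2(H^1;H^{-1}).
\end{equation}

Define the conserved quantities
$$
S=E+\omega M+cP,\qquad Q=\sqrt\omega\,M+P .
$$
The equation for the profile is $S'(\phi)=0$. Put $L=S''(\phi)$. Because
$c^2<4\omega$, the formula $\|u\|_*^2=\|u_x\|_{L^2}^2+2\omega M(u)+2cP(u)$ defines
an equivalent Hilbert norm on $H^1$. We have
\begin{gather*}
\langle L\eta,\eta\rangle=\|\eta\|_*^2-R(\eta),\\
R(\eta)=\big\langle i|\phi|^{2\sigma}\eta_x
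+2\sigma i|\phi|^{2\sigma-2}\re(\bar\phi\eta)\phi_x,\ \eta\big\rangle .
\end{gather*}
By Rellich's theorem and the decay of $\phi$, the form $R$ is continuous along
weakly convergent sequences in $H^1$.

\subsection{The degenerate direction}
Set
\begin{gather*}
a=\sqrt\omega+\frac c2>0,\qquad b=\sqrt\omega-\frac c2>0,\\
g(r)=\frac{r^{2\sigma}}{2\sigma+2},\qquad V(r)=r^2\big(a-g(r)\big)\big(b+g(r)\big).
\end{gather*}
By \eqref{profile}, $\varphi$ is positive and even, $\varphi_x<0$ for $x>0$,
$\Theta$ is odd, and
\begin{equation}\label{ode}
g(\varphi(0))=a,\qquad \varphi_x^2=V(\varphi),\qquad \Theta_x=\frac c2-g(\varphi).
\end{equation}
Since $|\phi|$ is not constant, $\phi$ and $i\phi_x$ are linearly independent.

For small $\lambda$, let $\phi_\lambda$ be the profile obtained by replacing $a$
with $a+\lambda$ and keeping $b$ fixed. Its parameters are
$$
\omega_\lambda=(\sqrt\omega+\lambda/2)^2,\qquad c_\lambda=c+\lambda .
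$$
The derivatives of $\varphi$ in $x$ and $\lambda$ decay exponentially, and those
of $\Theta$ grow at most linearly. So $\lambda\mapsto\phi_\lambda$ is smooth with
values in $H^3$. The hypothesis $F_\sigma(z_0)=0$ enters only through the next
lemma, which is proved in the Appendix.

\begin{lem}\label{curve}
We have $Q(\phi)>0$ and, at $\lambda=0$,
$$
\frac d{d\lambda}M(\phi_\lambda)=\frac d{d\lambda}P(\phi_\lambda)=0,\qquad
\frac{d^2}{d\lambda^2}Q(\phi_\lambda)<0 .
$$
\end{lem}

Now define
$$
\psi=\partial_\lambda\phi_\lambda\big|_{\lambda=0},\qquad
\Sigma=\{v\in H^1:\ \langle v,i\phi\rangle=\langle v,\phi_x\rangle=0\}.
$$

\begin{lem}\label{psi}
The functions $\phi$ and $\psi$ belong to $\Sigma$, and $\psi(0)>0$. Moreover,
$$
\langle\psi,\phi\rangle=\langle\psi,i\phi_x\rangle=0,\qquad
L\psi=-Q'(\phi),\qquad \langle L\psi,\psi\rangle=0 .
$$
\end{lem}

\begin{proof}
Both $\phi$ and $\psi$ satisfy $w(-x)=\overline{w(x)}$, whereas $i\phi$ and
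$\phi_x$ satisfy $w(-x)=-\overline{w(x)}$. Hence $\phi,\psi\in\Sigma$. Since
$\phi_\lambda(0)=[(2\sigma+2)(a+\lambda)]^{1/(2\sigma)}$, we have $\psi(0)>0$. The
two orthogonality relations are the first identities of Lemma \ref{curve}.
Differentiating
\begin{equation}\label{lam}
E'(\phi_\lambda)+\omega_\lambda M'(\phi_\lambda)+c_\lambda P'(\phi_\lambda)=0
\end{equation}
at $\lambda=0$ gives $L\psi=-\sqrt\omega\,\phi-i\phi_x=-Q'(\phi)$, and this is
orthogonal to $\psi$.
\end{proof}

\section{Modulation and the second variation}

The first proposition is standard (compare \cite[Lemma 3.2]{GSS1}).

\begin{prop}\label{mod}
For each $r>0$ there is $\varepsilon_0>0$ with the following property. If $u$ is
a solution on $[0,T]$ with values in $U_{\varepsilon_0}(\phi)$, then there are
$\theta,y\in C^1([0,T])$ such that $v(t)=e^{-i\theta(t)}u(t,\cdot+y(t))$ satisfies
$$
v(t)\in\Sigma,\qquad \|v(t)-\phi\|_{H^1}<r\qquad(0\le t\le T).
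$$
\end{prop}

\begin{proof}
For $w\in H^1$, consider
$\Gamma_w(\theta,y)=\langle w,e^{i\theta}\phi(\cdot-y)\rangle$ on
$(\R/2\pi\Z)\times\R$. The function $\Gamma_\phi$ tends to $0$ as $|y|\to\infty$,
and by the Cauchy--Schwarz inequality it attains its maximum only at the origin.
Its Hessian there is minus the Gram matrix of $i\phi$ and $-\phi_x$, so it is
negative definite. Also $\|\Gamma_w-\Gamma_\phi\|_{C^2}\le C\|w-\phi\|_{L^2}$.
Hence, for $w$ near $\phi$, the function $\Gamma_w$ has a unique maximum point,
which is nondegenerate and depends continuously on $w$.

By symmetry, the same holds for all $w\in U_{\varepsilon_0}(\phi)$ if
$\varepsilon_0$ is small, and the maximum point satisfies
$\|e^{-i\theta}w(\cdot+y)-\phi\|_{H^1}<r$. The equation $\nabla\Gamma_w=0$ says
that $e^{-i\theta}w(\cdot+y)\in\Sigma$. Finally, $\nabla\Gamma_{u(t)}(\theta,y)$ is
$C^1$ in $(t,\theta,y)$, so the maximum point is $C^1$ in $t$ by the implicit
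function theorem. We lift $\theta$ to $\R$.
\end{proof}

The next proposition is all that we need to know about $L$.

\begin{prop}\label{null}
If $\eta\in\Sigma$, $\langle Q'(\phi),\eta\rangle=0$ and
$\langle L\eta,\eta\rangle\le0$, then $\eta\in\R\psi$.
\end{prop}

\begin{proof}
By Lemma \ref{psi}, the hypotheses are preserved when a real multiple of $\psi$
is added to $\eta$. Since $\psi(0)>0$, we may assume that $\re\eta(0)=0$, and we
must show that $\eta=0$. Write $\eta=e^{i\Theta}(f+i\varphi\beta)$ with $f$ and
$\beta$ real, so that $f(0)=0$.

\emph{Step 1, a sum of squares.} We claim that, for every $\eta\in H^1$ with
$f(0)=0$,
\begin{equation}\label{sos}
\langle L\eta,\eta\rangle\ge\int_\R\Big(f_x-\frac{\varphi_{xx}}{\varphi_x}f\Big)^2
+\varphi^2\big(\beta_x+g'(\varphi)f\big)^2\,dx .
\end{equation}
By density and Fatou's lemma, it is enough to treat
$f\in C_c^\infty(\R\setminus\{0\})$ and $\beta\in C_c^\infty(\R)$. Completing the
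square in polar coordinates gives
$$
2S(\rho e^{i\vartheta})=\int_\R\rho_x^2+V(\rho)
+\rho^2\Big(\vartheta_x-\frac c2+g(\rho)\Big)^2dx .
$$
Take $\rho=\varphi+sf$ and $\vartheta=\Theta+s\beta$, and differentiate twice at
$s=0$. This curve passes through $\phi$ with velocity $\eta$. As $S'(\phi)=0$ and
$\Theta_x=c/2-g(\varphi)$, we obtain
$$
\langle L\eta,\eta\rangle=\int_\R f_x^2+\tfrac12V''(\varphi)f^2
+\varphi^2\big(\beta_x+g'(\varphi)f\big)^2\,dx .
$$
By \eqref{ode}, $\varphi_{xxx}=\frac12V''(\varphi)\varphi_x$. So
$m=\varphi_{xx}/\varphi_x$ satisfies $m_x+m^2=\frac12V''(\varphi)$ for $x\ne0$. An
integration by parts turns the first two terms into $\int(f_x-mf)^2dx$, which
proves \eqref{sos}.

\emph{Step 2, the case of equality.} Since $\langle L\eta,\eta\rangle\le0$, both
squares in \eqref{sos} vanish. Thus, on each half-line $\pm x>0$, there is a
constant $\mu_\pm$ such that $f=\mu_\pm\varphi_x$ and $\beta+\mu_\pm g(\varphi)$ is
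constant. In view of
$$
\phi_x=e^{i\Theta}\Big(\varphi_x+i\varphi\big(\tfrac c2-g(\varphi)\big)\Big),
$$
this means that $\eta$ is a real combination of $\phi_x$ and $i\phi$ on each
half-line. Hence
$$
\eta=\zeta+\mathbf 1_{\{x>0\}}(\mu\phi_x+\nu i\phi),\qquad
\zeta\in\operatorname{span}\{\phi_x,i\phi\},\quad \mu,\nu\in\R .
$$
Now $\phi_x(0)=-i\sqrt\omega\,\phi(0)$ by \eqref{ode}, so the continuity of $\eta$
at $0$ gives $\nu=\sqrt\omega\,\mu$. For all real $\mu',\nu'$ we have the
pointwise identity
$$
\re\Big[Q'(\phi)\,\overline{(\mu'\phi_x+\nu' i\phi)}\Big]
=\tfrac12(\sqrt\omega\,\mu'+\nu')(\varphi^2)_x .
$$
It follows that $\langle Q'(\phi),\zeta\rangle=0$ and
$0=\langle Q'(\phi),\eta\rangle=-\sqrt\omega\,\mu\,\varphi(0)^2$. Therefore
$\mu=\nu=0$ and $\eta=\zeta$. Since $\eta\in\Sigma$, we conclude that $\eta=0$.
\end{proof}

\section{Instability of the solitary waves}

\subsection{The key estimate}
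For $v$ near $\phi$ in $H^1$, let $q(v)$ be the unique element of
$\psi+\operatorname{span}\{\phi,i\phi_x\}$ such that
\begin{equation}\label{q}
\langle M'(v),q(v)\rangle=\langle P'(v),q(v)\rangle=0 .
\end{equation}
This is a $2\times2$ linear system whose matrix at $v=\phi$ is the Gram matrix of
$\phi$ and $i\phi_x$. So $q$ is well defined and smooth near $\phi$, and
$q(\phi)=\psi$ by Lemma \ref{psi}. Put
$$
K(v)=\langle E'(v),q(v)\rangle,\qquad H(v)=K(v)+Q(v)-Q(\phi).
$$
By \eqref{C2}, both functions are $C^2$ near $\phi$.

\begin{lem}\label{H}
We have $H(\phi)=0$, $H'(\phi)=0$ and $\langle H''(\phi)\psi,\psi\rangle<0$.
\end{lem}

\begin{proof}
By \eqref{q}, $K(v)=\langle S'(v),q(v)\rangle$. Since $S'(\phi)=0$, this gives
$K(\phi)=0$ and $K'(\phi)=L\psi=-Q'(\phi)$, which proves the first two claims.
By \eqref{lam} and \eqref{q}, $K(\phi_\lambda)=0$ for all small $\lambda$. Thus
$H(\phi_\lambda)=Q(\phi_\lambda)-Q(\phi)$. Differentiating twice and using
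$H'(\phi)=0$ and Lemma \ref{curve}, we get
\[
\langle H''(\phi)\psi,\psi\rangle
=\frac{d^2}{d\lambda^2}Q(\phi_\lambda)\Big|_{\lambda=0}<0 .\qedhere
\]
\end{proof}

\begin{prop}\label{key}
There is $r>0$ such that every $v\in\Sigma$ with
$$
\|v-\phi\|_{H^1}<r,\qquad S(v)\le S(\phi),\qquad Q(v)>Q(\phi)
$$
satisfies $K(v)\le-\frac12\big(Q(v)-Q(\phi)\big)$.
\end{prop}

\begin{proof}
Suppose not. Then there are $v_n=\phi+t_n\eta_n$, with $\eta_n\in\Sigma$,
$\|\eta_n\|_*=1$ and $0<t_n\to0$, such that
$$
S(v_n)\le S(\phi),\qquad \delta_n:=Q(v_n)-Q(\phi)>0,\qquad K(v_n)>-\delta_n/2 .
$$
We may assume that $\eta_n\rightharpoonup\eta\in\Sigma$ weakly in $H^1$. By Lemma
\ref{H} and Taylor's formula,
\begin{equation}\label{taylor}
0<\delta_n<2H(v_n)=t_n^2\langle H''(\phi)\eta_n,\eta_n\rangle+o(t_n^2).
\end{equation}
In particular $\delta_n=O(t_n^2)$. Since also
$\delta_n=t_n\langle Q'(\phi),\eta_n\rangle+O(t_n^2)$, we find that
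$\langle Q'(\phi),\eta\rangle=0$. Next,
$$
0\ge2\big(S(v_n)-S(\phi)\big)=t_n^2\big(1-R(\eta_n)\big)+o(t_n^2),
$$
and therefore
\begin{equation}\label{chain}
\|\eta\|_*^2\le1\le R(\eta).
\end{equation}
Thus $\langle L\eta,\eta\rangle\le0$, and Proposition \ref{null} gives
$\eta=s\psi$ for some $s\in\R$. But then $\langle L\eta,\eta\rangle=0$, so
equality holds throughout \eqref{chain}. Hence $s\ne0$ and $\eta_n\to\eta$
strongly. Dividing \eqref{taylor} by $t_n^2$ and passing to the limit, we get
$s^2\langle H''(\phi)\psi,\psi\rangle\ge0$, contrary to Lemma \ref{H}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $r$ from Proposition \ref{key}, and then $\varepsilon_0$ from Proposition
\ref{mod}. Let $\delta>0$ and $u_0=(1+\delta)\phi$. Since
$\langle S'(\phi),\phi\rangle=0$, we have
$$
S(s\phi)=\Big(\frac{s^2}2-\frac{s^{2\sigma+2}}{2\sigma+2}\Big)\|\phi\|_*^2
\qquad(s>0),
$$
which is largest at $s=1$. As $Q$ is quadratic and $Q(\phi)>0$, it follows that
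\begin{equation}\label{data}
S(u_0)\le S(\phi),\qquad Q(u_0)-Q(\phi)\ge2\delta Q(\phi)>0 .
\end{equation}

Suppose that the solution $u$ with $u(0)=u_0$ exists and stays in
$U_{\varepsilon_0}(\phi)$ on $[0,T]$, and let $v$ be given by Proposition
\ref{mod}. Then $v\in C^1([0,T];H^{-1})$ and
$$
iv_t=E'(v)+\dot\theta\,M'(v)+\dot y\,P'(v).
$$
Differentiating the condition $v(t)\in\Sigma$ shows that
$\langle iv_t,\phi\rangle=\langle iv_t,i\phi_x\rangle=0$. Together with \eqref{q},
this gives
$$
\frac d{dt}\langle iv,\psi\rangle=\langle iv_t,q(v)\rangle=K(v).
$$
By the conservation laws, \eqref{data} holds with $v(t)$ in place of $u_0$. So
Proposition \ref{key} yields $K(v(t))\le-\delta Q(\phi)$ on $[0,T]$. Integrating
in time, we obtain
$$
\delta Q(\phi)\,T\le\langle i(v(0)-v(T)),\psi\rangle\le2r\|\psi\|_{L^2}.
$$
This is the bound $T\le C/\delta$. Since $u_0\to\phi$ in $H^1$ as $\delta\to0$,
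the solitary wave is unstable. \qed

\section*{Appendix: Proof of Lemma \ref{curve}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here $a,b>0$ vary, and we put $k=\sqrt\omega=(a+b)/2$ and $c=a-b$. We regard
$M=M(\phi_{\omega,c})$ and $P=P(\phi_{\omega,c})$ as functions of $(a,b)$, and
subscripts denote partial derivatives. By \eqref{ode},
\begin{equation}\label{MP}
M=\int_0^\infty\varphi^2dx,\qquad
P=\int_0^\infty\varphi^2\Big(g(\varphi)-\frac c2\Big)dx .
\end{equation}
Let $X=kM+P$ and $Y=kM-P$. Substitute $s=g(\varphi(x))$, so that
$ds=-2\sigma s\sqrt{(a-s)(b+s)}\,dx$. With
$C_\sigma=(2\sigma+2)^{1/\sigma}/(2\sigma)$, we get
\begin{gather*}
M=C_\sigma\int_0^a\frac{s^{\frac1\sigma-1}\,ds}{\sqrt{(a-s)(b+s)}},\\
X=C_\sigma\int_0^a\sqrt{\frac{b+s}{a-s}}\;s^{\frac1\sigma-1}ds,\qquad
Y=C_\sigma\int_0^a\sqrt{\frac{a-s}{b+s}}\;s^{\frac1\sigma-1}ds .
\end{gather*}
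Thus $X$ and $Y$ are positive and homogeneous of degree $1/\sigma$, and
$$
X_b=Y_a=\tfrac12M,\qquad Y_b<0 .
$$
The identity $Y_a=\frac12M$ says that $P_a=kM_a$, and hence
$X_a=\frac12M+2kM_a$. Inserting this into Euler's identity
$\sigma(aX_a+bX_b)=X$, we obtain
\begin{equation}\label{Ma}
P_a=kM_a,\qquad 2\sigma akM_a=P-(\sigma-1)kM .
\end{equation}
(Identities equivalent to these can be found in \cite[Appendix]{LSS}.) Euler's
identity for $Y$ gives $Y<\sigma aY_a<\sigma kM$, that is,
\begin{equation}\label{sign}
P>-(\sigma-1)kM .
\end{equation}

Now put $z=c/(2k)$ and $y=\sigma\sqrt{4\omega-c^2}\,x$. By \eqref{profile},
$\varphi^2$ is a positive multiple of $(\cosh y-z)^{-1/\sigma}$, and
$$
g(\varphi)-\frac c2=k\,\frac{1-z\cosh y}{\cosh y-z}.
$$
So \eqref{MP} shows that $F_\sigma(z)$ is a positive multiple of
$(\sigma-1)^2k^2M^2-P^2$. At $z=z_0$, inequality \eqref{sign} therefore forces
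$P=(\sigma-1)kM$, and \eqref{Ma} gives $M_a=P_a=0$. Differentiating \eqref{Ma} in
$a$ at this point, we find
$$
P_{aa}=kM_{aa},\qquad 2\sigma akM_{aa}=-\frac{\sigma-1}2M .
$$
Consequently,
$$
\frac{d^2}{d\lambda^2}Q(\phi_\lambda)\Big|_{\lambda=0}
=kM_{aa}+P_{aa}=-\frac{\sigma-1}{2\sigma a}M<0 .
$$
Finally, $Q(\phi)=X>0$. \qed

\begin{thebibliography}{99}

\bibitem{CO} M. Colin and M. Ohta, Stability of solitary waves for derivative
nonlinear Schr\"odinger equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 23 (2006), 753--764.

\bibitem{CP} A. Comech and D. Pelinovsky, Purely nonlinear instability of
standing waves with minimal energy, \emph{Comm. Pure Appl. Math.} 56 (2003),
1565--1607.

\bibitem{Fu} N. Fukaya, Instability of solitary waves for a generalized
derivative nonlinear Schr\"odinger equation in a borderline case, \emph{Kodai
Math. J.} 40 (2017), 450--467; arXiv:1604.07945.

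\bibitem{FHI} N. Fukaya, M. Hayashi and T. Inui, A sufficient condition for
global existence of solutions to a generalized derivative nonlinear
Schr\"odinger equation, \emph{Anal. PDE} 10 (2017), 1149--1167.

\bibitem{GSS1} M. Grillakis, J. Shatah and W. Strauss, Stability theory of
solitary waves in the presence of symmetry, I, \emph{J. Funct. Anal.} 74 (1987),
160--197.

\bibitem{GSS2} M. Grillakis, J. Shatah and W. Strauss, Stability theory of
solitary waves in the presence of symmetry, II, \emph{J. Funct. Anal.} 94
(1990), 308--348.

\bibitem{GW} B. Guo and Y. Wu, Orbital stability of solitary waves for the
nonlinear derivative Schr\"odinger equation, \emph{J. Differential Equations}
123 (1995), 35--55.

\bibitem{GNW} Z. Guo, C. Ning and Y. Wu, Instability of the solitary wave
solutions for the generalized derivative nonlinear Schr\"odinger equation in the
critical frequency case, arXiv:1803.07700.

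\bibitem{HO} M. Hayashi and T. Ozawa, Well-posedness for a generalized
derivative nonlinear Schr\"odinger equation, \emph{J. Differential Equations}
261 (2016), 5424--5445; arXiv:1601.04167.

\bibitem{LSS} X. Liu, G. Simpson and C. Sulem, Stability of solitary waves for a
generalized derivative nonlinear Schr\"odinger equation, \emph{J. Nonlinear
Sci.} 23 (2013), 557--583; arXiv:1206.3502.

\bibitem{Ma} M. Maeda, Stability of bound states of Hamiltonian PDEs in the
degenerate cases, \emph{J. Funct. Anal.} 263 (2012), 511--528.

\bibitem{MTX} C. Miao, X. Tang and G. Xu, Instability of the solitary waves for
the generalized derivative nonlinear Schr\"odinger equation in the degenerate
case, arXiv:1803.06451.

\bibitem{Oh} M. Ohta, Instability of bound states for abstract nonlinear
Schr\"odinger equations, \emph{J. Funct. Anal.} 261 (2011), 90--110;
arXiv:1010.1511.

\end{thebibliography}

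\end{document}
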